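# Parametrized Lie algebras and the failure of the plus principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blans and Heuts transfer identities from pointed spaces to spectral Lie algebras by differentiating them. We show that one such identity forces full descent, so that parametrized Lie algebras form an ∞-topos. This ∞-topos contains a nontrivial ∞-connected object with contractible suspension. That answers a question of Hoyois and of Buchholtz–de Jong–Rijke. We then transplant the example to sheaves on the Hilbert cube and to finite complexes.

## 1. Introduction

### The problem

An object $A$ of an ∞-topos is *acyclic* if $\Sigma A=1\sqcup_A1$ is terminal, or equivalently if $A\to 1$ is an epimorphism. It is *∞-connected* if all its truncations are terminal. The following statement underlies the usual description of Quillen's plus construction in terms of $\pi_1$.

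> **Plus principle.** Every simply connected acyclic object is terminal.

Hoyois [Ho1] raised the question of whether this holds in every ∞-topos. Buchholtz, de Jong and Rijke [BJR] named the principle, recorded the question as open, and assumed it as an extra axiom for parts of their theory of acyclic types.

### Best previous results

* A simply connected acyclic object is always ∞-connected. Hence the principle holds in hypercomplete ∞-topoi, and in type theory it follows from Whitehead's principle [Ho1, BJR].
* The principle also holds in parametrized spectra, the standard non-hypercomplete example. This observation is credited to Anel in [BJR].
* Blans and Heuts [BH] show that weakly contractible colimits in $\mathrm{Lie}(\mathrm{Sp})$ are universal, using results deferred to a forthcoming paper. Universality is one of the two halves of descent. They do not consider the other half, ∞-topoi, or acyclic objects.

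I know of no later resolution of the question. I had no access to the literature, so attributions and reference numbers are from memory.

### New results

Let $\mathrm{Fam}(\mathcal L)$ be the ∞-category of pairs $(S,X)$, where $S$ is a space and $X\colon S\to\mathcal L$ is a functor. A map $(S,X)\to(T,Y)$ consists of $f\colon S\to T$ and $X\to f^*Y$. Let $\mathrm{Lie}_{\mathbb Q}$ be the ∞-category of unbounded dg Lie algebras over $\mathbb Q$.

**Theorem A.** *Let $\mathcal L$ be $\mathrm{Lie}_{\mathbb Q}$, or the ∞-category $\mathrm{Lie}(\mathcal C)$ of spectral Lie algebras in any stable presentably symmetric monoidal ∞-category $\mathcal C$. Then $\mathrm{Fam}(\mathcal L)$ is an ∞-topos, and $\mathcal L$ is its full subcategory of ∞-connected objects.*

By Heuts's equivalence $\mathcal S_{v_n}\simeq\mathrm{Lie}(\mathrm{Sp}_{T(n)})$ [He], this includes $v_n$-periodic spaces.

**Theorem B.** *The ∞-topos $\mathrm{Fam}(\mathrm{Lie}_{\mathbb Q})$ contains an ∞-connected acyclic object that is not terminal. It also satisfies excluded middle and the axiom of choice. Hence the plus principle is independent of homotopy type theory, even with these two axioms added.*

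Here "homotopy type theory" means the univalent type theory, with pushouts and truncations, that Shulman [Sh] interprets in every ∞-topos, assuming enough inaccessible cardinals.

**Theorem C.** *The plus principle fails in the ∞-topos of sheaves on the Hilbert cube.*

**Theorem D.** *For every prime $p$ and all $n,c\ge1$, there is a $c$-connected finite $p$-torsion complex $X$ with $\widetilde{K(i)}_*X=0$ for $0\le i\le n$ and with nonzero $v_n$-periodic homotopy groups.*

By Bousfield's work [Bo], no suspension has these properties. Langsetmo and Stanley [LS] perturbed Adams maps to obtain $K$-equivalences that are not $v_1$-periodic equivalences. Our proof of Theorem D uses a similar perturbation, and I make no priority claim for $n=1$.

### Method

The key idea of [BH] is that identities between colimits and finite limits of pointed spaces survive differentiation, while connectivity hypotheses disappear. We show that enough identities survive to give all the axioms of an ∞-topos. Lie algebras can then refute statements whose classical proofs depend on connectivity.

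The general case of Theorem A uses one result of [BH]. I also prove that input directly over $\mathbb Q$, so the counterexamples do not depend on anything deferred there. Theorems C and D imitate the Lie algebra example, but their proofs do not use Theorem A.

## 2. Descent from a distributive law

In this section, $\mathcal L$ is a pointed presentable ∞-category with a conservative functor $U$ to a stable presentable ∞-category. We assume that $U$ preserves finite limits and sifted colimits. Write $\vee$ for the coproduct in $\mathcal L$, and consider the condition

$$(X\times Y)\sqcup_X(X\times Z)\xrightarrow{\ \simeq\ }X\times(Y\vee Z)\quad\text{for all }X,Y,Z.\tag{$*$}$$

A colimit $B=\operatorname{colim}B_i$ is *van Kampen* if the pullback functor $\mathcal L_{/B}\to\lim\mathcal L_{/B_i}$ is an equivalence. The target is the ∞-category of cartesian transformations $E_\bullet\to B_\bullet$, and the functor has left adjoint $\operatorname{colim}$. So being van Kampen amounts to two conditions:

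* **Universality:** $\operatorname{colim}(E\times_BB_i)\simeq E$ for every $E\to B$.
* **Effectivity:** $E_i\simeq B_i\times_B\operatorname{colim}E_\bullet$ for every cartesian $E_\bullet\to B_\bullet$.

**Theorem 2.1.** *If $\mathcal L$ satisfies $(*)$, then all weakly contractible colimits in $\mathcal L$ are van Kampen.*

We begin with facts that do not need $(*)$.

**Lemma 2.2.**

1. *A square in $\mathcal L$ is cartesian if and only if it induces an equivalence on vertical fibres. The functor $\Omega$ is conservative.*
2. *Geometric realizations are van Kampen.*
3. *If $G_\bullet$ is a groupoid object with $G_0=0$, then $G_1\to\Omega|G_\bullet|$ is an equivalence.*
4. *Every $B$ is the realization of the Čech nerve of $0\to B$.*

*Proof.* (1) Both statements hold in stable ∞-categories, and $U$ is conservative and left exact.

(2) Realizations commute with pullbacks, as one checks after applying $U$. This gives universality. If $E_\bullet\to B_\bullet$ is cartesian, its fibres form a simplicial object $F_\bullet$ whose structure maps are equivalences. Since $\Delta^{op}$ is weakly contractible,
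$$F_n\simeq|F_\bullet|\simeq\operatorname{fib}(|E_\bullet|\to|B_\bullet|).$$
Effectivity follows from (1).

(3) The décalage map $G_{\bullet+1}\to G_\bullet$ is cartesian because $G_\bullet$ is a groupoid object. Its source is split, with realization $G_0=0$. Effectivity in degree zero gives $G_1\simeq0\times_{|G_\bullet|}0$.

(4) By (3), the map from the realization to $B$ becomes an equivalence after applying $\Omega$. Now use (1). ∎

The main step is to construct an analogue of the classical classifying space $B\mathrm{aut}(F)$ of Stasheff and May. For $F\in\mathcal L$, define a presheaf of possibly large spaces on $\mathcal L$ by
$$\mathcal B_F(B)=\operatorname{fib}_F\big((\mathcal L_{/B})^{\simeq}\to\mathcal L^{\simeq}\big),$$
where the map is pullback along $0\to B$. A point is a map $E\to B$ together with an identification of its fibre with $F$. We have $\mathcal B_F(0)\simeq *$, so $\mathcal B_F$ is canonically pointed, by the projections $B\times F\to B$.

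**Proposition 2.3.** *If $(*)$ holds, then $\mathcal B_F$ is representable.*

*Proof.* By Lemma 2.2(2), $\mathcal B_F$ sends realizations to limits.

*Step 1: $\Omega\mathcal B_F$ is representable.* A loop in $\mathcal B_F(B)$ is an automorphism of $B\times F$ over $B$, together with an identification of its restriction to the fibre with $\mathrm{id}_F$. By Lemma 2.2(1), any endomorphism over $B$ with this restriction is invertible. Therefore, naturally in $B$,
$$\Omega\mathcal B_F(B)\simeq\operatorname{Map}_{\mathcal L_{F/}}(B\times F,F).$$
The functor $\mathcal L\to\mathcal L_{F/}$ given by $B\mapsto B\times F$ preserves the initial object and sifted colimits. By $(*)$ it preserves binary coproducts, so it preserves all colimits. The adjoint functor theorem now gives representability.

*Step 2: a candidate.* The Čech nerve of $*\to\mathcal B_F$ has terms $(\Omega\mathcal B_F)^n$. By Step 1 it is the Yoneda image $y(G_\bullet)$ of a groupoid object with $G_0=0$. Put $K=|G_\bullet|$.

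The augmentation of the Čech nerve is a point of $\lim\mathcal B_F(G_\bullet)\simeq\mathcal B_F(K)$. It therefore factors through a map $\theta\colon y(K)\to\mathcal B_F$. The composite
$$y(G_1)\to\Omega y(K)\xrightarrow{\Omega\theta}\Omega\mathcal B_F$$
is an equivalence by construction, and the first map is an equivalence by Lemma 2.2(3). So $\Omega\theta$ is an equivalence. Thus $\theta$ is objectwise an equivalence on base point components.

*Step 3: $\theta$ is an equivalence.* Let $P$ be either $y(K)$ or $\mathcal B_F$, and let $P^\circ\subseteq P$ be the subpresheaf of base point components. Let $B_\bullet$ be the Čech nerve of $0\to B$. By Lemma 2.2(4), $P(B)\simeq\lim P(B_\bullet)$.

For any point of this limit, its projection to $P(B_n)$ is the image of its projection to $P(B_0)\simeq *$. So that projection lies in $P^\circ(B_n)$. Hence
$$P(B)\simeq\lim P^\circ(B_\bullet).$$
By Step 2, $\theta$ induces an equivalence on the right-hand side. ∎

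*Proof of Theorem 2.1.* Let $B=\operatorname{colim}_IB_i$ with $I$ weakly contractible. The map
$$(\mathcal L_{/B})^\simeq\to\lim(\mathcal L_{/B_i})^\simeq$$
lies over $\mathcal L^\simeq\simeq\lim_{I^{op}}\mathcal L^\simeq$. On fibres over $F$ it is $\mathcal B_F(B)\to\lim\mathcal B_F(B_i)$, which is an equivalence by Proposition 2.3. So $\mathcal L_{/B}\to\lim\mathcal L_{/B_i}$ is an equivalence on spaces of objects.

The ∞-category $\operatorname{Fun}(\Delta^1,\mathcal L)$ satisfies the same hypotheses as $\mathcal L$, and its slice over $\mathrm{id}_B$ is $\operatorname{Fun}(\Delta^1,\mathcal L_{/B})$. Apply the previous paragraph to the diagram $i\mapsto \mathrm{id}_{B_i}$. This shows that our functor is also an equivalence on spaces of arrows, so it is an equivalence. ∎

The passage to families is due to Hoyois [Ho2], following Joyal: *for presentable $\mathcal L$, the ∞-category $\mathrm{Fam}(\mathcal L)$ is an ∞-topos if and only if weakly contractible colimits in $\mathcal L$ are van Kampen.* We recall the argument below because we need its formulas.

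**Corollary 2.4.** *Assume $(*)$. Then:*

1. *$\mathrm{Fam}(\mathcal L)$ is an ∞-topos.*
2. *The functor $j(X)=(*,X)$ is fully faithful and preserves limits and weakly contractible colimits.*
3. *$\tau_{\le n}(S,X)\simeq(\tau_{\le n}S,0)$. In particular, the image of $j$ consists exactly of the ∞-connected objects.*

*Proof.* The ∞-category $\mathrm{Fam}(\mathcal L)$ is presentable [Ho2]. Limits are formed by taking the limit of the base spaces and then pointwise limits in $\mathcal L$.

The colimit of $(S_i,X_i)_{i\in I}$ is $(S,X)$, where $S=\operatorname{colim}S_i$ and, by the formula for left Kan extensions,
$$X(s)=\operatorname*{colim}_{(i,s')\in I_s}X_i(s').$$
Here $I_s\to I$ is the left fibration classified by $i\mapsto S_i\times_S\{s\}$. The category $I_s$ is weakly contractible because colimits of spaces are universal. These formulas give (2).

A presentable ∞-category is an ∞-topos exactly when all its colimits are van Kampen [HTT, 6.1.0.6 and 6.1.3.9]. On base spaces, universality and effectivity hold by descent for spaces. In both conditions the bases then satisfy $T_i\simeq S_i\times_ST$, so $I_t\simeq I_s$ whenever $t\in T$ lies over $s$. The remaining condition at $t$ is universality, respectively effectivity, for an $I_s$-indexed colimit in $\mathcal L$. Theorem 2.1 therefore gives (1).

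For (3), suppose $(T,Y)$ is $n$-truncated. The projection $\operatorname{Map}(jZ,(T,Y))\to T$ has fibres $\operatorname{Map}(Z,Y(t))$. Taking $Z=0$ shows that $T$ is $n$-truncated. Hence all these fibres are $n$-truncated, so a finite iterated loop object of $Y(t)$ vanishes. By Lemma 2.2(1), $Y(t)=0$. The claim now follows from $\operatorname{Map}((S,X),(T,0))\simeq\operatorname{Map}(S,T)$. ∎

## 3. Proof of Theorem A

Each $\mathcal L$ in Theorem A is pointed and presentable. Its forgetful functor is monadic and preserves sifted colimits; for $\mathrm{Lie}_{\mathbb Q}$ see [DAGX, §2.1]. By Corollary 2.4, it remains to prove $(*)$.

Both sides of $(*)$ preserve realizations in each variable, and every algebra is a realization of free algebras. So it suffices to treat free algebras on three objects $P,V,W$.

**Spectra.** In pointed spaces, $(*)$ is an evident identity between functors built from products and pushouts. Its differentiated form is the corollary to the commutator cofibre sequence in [BH, §4.1]: *the cartesian product on $\mathrm{Lie}(\mathrm{Sp})$ preserves weakly contractible colimits in each variable.* Applying this to the pushout $Y\sqcup_0Z$ gives $(*)$.

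**General $\mathcal C$.** A colimit-preserving symmetric monoidal functor induces a functor on Lie algebras that commutes with the free and forgetful functors. The induced functor preserves finite limits, sifted colimits and coproducts of free algebras. Hence it preserves all colimits, and it preserves the map in $(*)$.

The free stable presentably symmetric monoidal ∞-category on three objects is $\operatorname{Fun}((\mathrm{Fin}^{\simeq})^3,\mathrm{Sp})$, with Day convolution. Form the map in $(*)$ for the free Lie algebras on its three generators, and let $N$ be the cofibre of the underlying map. For $P,V,W\in\mathcal C$, the corresponding cofibre is then
$$\bigoplus_{a,b,c}\big(N_{a,b,c}\otimes P^{\otimes a}\otimes V^{\otimes b}\otimes W^{\otimes c}\big)_{h(\Sigma_a\times\Sigma_b\times\Sigma_c)}.$$

This vanishes when $\mathcal C=\mathrm{Sp}$. For $(P,V,W)=(\mathbb S^{\oplus a},\mathbb S^{\oplus b},\mathbb S^{\oplus c})$ it has $N_{a,b,c}$ as a summand, because $\mathbb S[\Sigma_a]$ is an equivariant summand of $(\mathbb S^{\oplus a})^{\otimes a}$. Thus $N=0$, and $(*)$ holds for every $\mathcal C$.

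**A direct proof over $\mathbb Q$.** We may take $P,V,W$ to have zero differential. Write $L$ for the free graded Lie algebra functor and $s$ for the shift. The commutator cofibre sequence of [BH] suggests the model
$$M(P,V)=L\big(P\oplus V\oplus s(P\otimes V)\big),\qquad d\,s(a\otimes b)=[a,b].$$
We claim that the map $M(P,V)\to LP\times LV$ killing $s(P\otimes V)$ is a quasi-isomorphism.

By Poincaré–Birkhoff–Witt, a dg Lie algebra is naturally a retract, as a complex, of its enveloping algebra. So it suffices to treat the map
$$T\big(P\oplus V\oplus s(P\otimes V)\big)\to TP\otimes TV,$$
where $T$ denotes the tensor algebra.

The source is a direct sum indexed by words in the letters $P$, $V$ and $\sigma=s(P\otimes V)$. *Expand* a word by replacing each $\sigma$ with $VP$. Filter by the number of pairs in the expansion in which a $V$ precedes a $P$. In the formula $d\,s(a\otimes b)=ab\mp ba$, the first term lowers the filtration and the second preserves the expansion.

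In the associated graded, consider the summand with a given expansion. It is a tensor product of copies of $P$ and $V$, and of one acyclic complex $s(P\otimes V)\xrightarrow{\cong}V\otimes P$ for each occurrence of the subword $VP$. (These occurrences cannot overlap.) So every positive filtration quotient is acyclic. Filtration zero consists of the words $P^aV^b$ and maps isomorphically to $TP\otimes TV$. This proves the claim.

Finally,
$$M(P,V\oplus W)=M(P,V)\sqcup_{LP}M(P,W).$$
This is a pushout of cofibrant objects along cofibrations, so it is a homotopy pushout. The quasi-isomorphisms above are natural in $V$, so $(*)$ follows. ∎

## 4. Proof of Theorem B

Indices in this section lie in $\mathbb Z/3$. Let $F$ be the free Lie algebra on $x_1,x_2,x_3$ in degree zero. Define
$$\varphi\colon F\to F,\qquad\varphi(x_i)=x_i-[x_{i+1},x_{i+2}],$$
and let $A$ be the cofibre of $\varphi$ in $\mathrm{Lie}_{\mathbb Q}$.

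**$A$ is nonzero.** Let $E_i$ be the integer $3\times3$ matrix of the cross product with the $i$-th basis vector. Then
$$E_i=[E_{i+1},E_{i+2}].\tag{1}$$
The map $F\to\mathfrak{gl}_3(\mathbb Q)$ given by $x_i\mapsto E_i$ is nonzero on $H_0$. By (1), its composite with $\varphi$ is zero, so it factors through $A$. Hence $A\not\simeq0$.

**$\Sigma A$ is zero.** Let $M$ be any dg Lie algebra. Loop multiplication gives a homomorphism of Lie algebras
$$\mu\colon H_0(\Omega M)\times H_0(\Omega M)\to H_0(\Omega M)$$
with $\mu(a,0)=a=\mu(0,a)$. Therefore $[a,b]=\mu([(a,0),(0,b)])=0$ for all $a,b$.

It follows that $\varphi$ induces the identity on
$$[\Sigma F,M]=[F,\Omega M]=H_0(\Omega M)^3.$$
By the Yoneda lemma in the homotopy category, $\Sigma\varphi$ is homotopic to the identity. Its cofibre $\Sigma A$ is therefore zero.

By Corollary 2.4, the object $jA$ is ∞-connected and not terminal, and $\Sigma jA\simeq j\Sigma A\simeq1$. **So the plus principle fails in $\mathrm{Fam}(\mathrm{Lie}_{\mathbb Q})$.**

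**Excluded middle and choice.** By Corollary 2.4(3), the 0-truncated objects are ordinary sets. A map is an effective epimorphism exactly when it is surjective on $\pi_0$ of the bases [HTT, 7.2.1.14]. In particular, every object is covered by a coproduct of copies of $1$.

A proposition with parameters therefore holds as soon as it holds at every global point of the parameter object. Since the type formers commute with pullback, it suffices to check both axioms for global data.

Excluded middle holds because the only subobjects of $1$ are $\emptyset$ and $1$. For choice, let $(T,Y)\to(S,0)$ be an effective epimorphism with $S$ a set. Choose a section of $T\to S$. Together with the zero maps into the algebras $Y(t)$, it gives a section in $\mathrm{Fam}(\mathrm{Lie}_{\mathbb Q})$.

Thus Shulman's interpretation in this ∞-topos satisfies both axioms and violates the plus principle. The interpretation in spaces satisfies all three. ∎

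**Remark.** The presentation of $A$ equates a generator with a Whitehead bracket of generators. For simply connected spheres, dimension forbids this. For Lie algebras it is possible because $\mathrm{free}(\mathbb S)\wedge\mathrm{free}(\mathbb S)\simeq\mathrm{free}(\mathbb S)$, as shown in [BH]. The next two sections find substitutes for this equivalence.

## 5. Proof of Theorem C

We use Samelson products in an arbitrary ∞-topos.

**Lemma 5.1.** *Given pointed maps $f\colon P\to\Omega Z$ and $g\colon Q\to\Omega Z$, there is a unique class $\langle f,g\rangle\in[P\wedge Q,\Omega Z]$ that pulls back to their commutator on $P\times Q$. Its adjoint, the Whitehead product, becomes null after one suspension.*

*Proof.* For a loop object $H$, there is an exact sequence of groups
$$[P\times Q,\Omega H]\to[P\vee Q,\Omega H]\to[P\wedge Q,H]\to[P\times Q,H]\to[P\vee Q,H].$$
The first map is surjective, since a pair of maps can be extended by multiplying them. The commutator is trivial on $P\vee Q$. This gives existence and uniqueness.

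Composing with $Z\to\Omega\Sigma Z$ gives a Samelson product in $\Omega^2\Sigma Z$. It vanishes because $[P\times Q,\Omega^2\Sigma Z]$ is abelian. ∎

The construction below combines the infinite commutator towers of Berrick–Casacuberta [BC] with an infinite product in the style of [HTT, 6.5.4.8].

Let $Y=\prod_{i\ge1}S^1$, with the product topology. Since $Y$ is compact Hausdorff, the global sections functor $\Gamma$ on $\mathrm{Shv}(Y)$ has two properties:

* It preserves filtered colimits [HTT, 7.3.1.5 and 7.3.4.11].
* For a CW complex $K$ with constant sheaf $\underline K$, the set $\pi_0\Gamma(\underline K)$ is naturally the set of homotopy classes of maps $Y\to K$ [HTT, 7.1.0.1].

**Infinite spheres.** The $i$-th coordinate of $Y$ gives a section of $\underline{S^1}$, that is, a pointed map $e_i\colon S^0\to\underline{S^1}$. For a set $I$ of positive integers, put
$$S_I=\operatorname*{colim}_N\bigwedge_{i\in I,\ i\le N}\underline{S^1},$$
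where the transition maps are given by smashing with the $e_i$. This object comes with a map $e_I\colon S^0\to S_I$.

If $I$ is infinite, then $S_I$ is ∞-connected, since the connectivity of the terms tends to infinity. The smash product preserves colimits in each variable, so
$$S_{I\sqcup J}\simeq S_I\wedge S_J,\qquad e_{I\sqcup J}\simeq e_I\wedge e_J.$$

**The object.** For $0\le r<2^k$, let $I(k,r)$ be the set of positive integers congruent to $r$ modulo $2^k$. Put
$$A_k=\bigvee_r\Sigma S_{I(k,r)}.$$
We have $I(k,r)=I'\sqcup I''$, where $I'=I(k+1,r)$ and $I''=I(k+1,r+2^k)$. Define $A_k\to A_{k+1}$ on the $r$-th summand to be the Whitehead product
$$\Sigma(S_{I'}\wedge S_{I''})\to\Sigma S_{I'}\vee\Sigma S_{I''}.$$

Let $A_\infty=\operatorname{colim}A_k$. It is ∞-connected because every $A_k$ is. By Lemma 5.1, $\Sigma A_\infty$ is a sequential colimit along null maps, so it is terminal.

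**Nontriviality.** Let $g_{k,r}\in\pi_1\Gamma(A_k)$ be the class of $\Sigma e_{I(k,r)}$. By construction, it maps to the commutator of $g_{k+1,r}$ and $g_{k+1,r+2^k}$. So $g_{0,0}$ maps to an iterated commutator $c_k\in\pi_1\Gamma(A_k)$ in which each $g_{k,r}$ occurs as an entry exactly once. Since $\Gamma$ preserves filtered colimits, it suffices to show that $c_k\neq1$ for all $k$.

Fix $k$. The sheaf $A_k$ is a sequential colimit over $N\ge2^k$, whose $N$-th term is the constant sheaf on
$$W_N=\bigvee_rS^{d_r+1},\qquad d_r=|I(k,r)\cap[1,N]|\ge1.$$
The classes $g_{k,r}$ have compatible lifts to these terms, represented by the composites
$$Y\to(S^1)^{I(k,r)\cap[1,N]}\to S^{d_r}\to\Omega W_N.$$
These maps use disjoint sets of coordinates. Their iterated commutator is therefore represented by
$$Y\to(S^1)^N\to S^N\xrightarrow{\ \beta\ }\Omega W_N,\tag{2}$$
where the middle map has degree $\pm1$ and $\beta$ is the corresponding iterated Samelson product.

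By the Bott–Samelson theorem, $H_*(\Omega W_N;\mathbb Q)$ is the tensor algebra on the classes of the spheres $S^{d_r}$. By Samelson's theorem, the Hurewicz image of $\beta$ is, up to sign, the corresponding iterated graded commutator. This is a signed sum of distinct monomials, so it is nonzero.

Hence (2) is essential, even after restriction to the subtorus $(S^1)^N\subset Y$. This holds for every $N\ge 2^k$, so $c_k\neq1$. Thus $A_\infty$ is not terminal.

**Passing to the Hilbert cube.** Embed $Y$ as a closed subspace of $([0,1]^2)^{\mathbb N}$, by a map $i$. The functor $i_*$ is fully faithful. Its image consists of the sheaves that are terminal on the open complement [HTT, §7.3.2], so the image is closed under pushouts. Therefore $i_*A_\infty$ is acyclic and not terminal. Its stalks are contractible, so it is ∞-connected. ∎

## 6. Proof of Theorem D

Write $K=K(n)$. We use two published results:

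* $K$ admits an associative $MU_{(p)}$-algebra structure [An]. In particular, $v_n$ acts centrally.
* Finite spectra of type $n$ exist, and each has a $v_n$-self map inducing multiplication by a positive power of $v_n$ on $K$-homology [HS]. By duality the same holds on $K$-cohomology.

**The generators.** Let $T$ be the endomorphism ring spectrum of a finite type $n$ spectrum. It has type $n$, and its unit is nonzero on $K$-homology. Choose a self map of $T$ as above.

For a sufficiently large multiple $d$ of the degree of this map, $\Sigma^dT$ is the suspension spectrum of a $c$-connected finite suspension $V$. Moreover, both the unit and the self map are realized by maps of spaces. After iterating the self map, we obtain
$$\iota\colon S^d\to V,\qquad v\colon S^d\wedge V\to V.$$
Here $v$ acts on $K$-cohomology by the power $\lambda\in\pi_dK=\widetilde K^0(S^d)$ of $v_n$.

Since $K_*$ is a graded field, $\iota^*$ is surjective. Choose $u\in\widetilde K^0(V)$ with $\iota^*u=\lambda$. Then $v^*u=\lambda\times u$.

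**The complex.** Let $Z=\Sigma(V\vee V\vee V)$, and let $x_i\colon V\to\Omega Z$, for $i\in\mathbb Z/3$, be adjoint to the inclusions. Imitating Section 4, put
$$r_i=(x_i\circ v)\cdot\langle x_{i+1}\circ\iota,\ x_{i+2}\rangle^{-1}\in[S^d\wedge V,\Omega Z].$$
Let $X$ be the cofibre of the adjoint map $\bigvee_i\Sigma^{d+1}V\to Z$. It is finite, $c$-connected and $p$-torsion. By Lemma 5.1,
$$\Sigma X\simeq\bigvee_{i=1}^3\Sigma^2\operatorname{cofib}(v).$$
Hence $\widetilde{K(m)}_*X=0$ for $0\le m\le n$.

**A representation.** Let $R=M_3(K)$ be the matrix ring spectrum, and let $G=GL_1(R)$. For a connected pointed space $P$, the group $[P,G]$ is $1+\widetilde R^0(P)$ under multiplication. Using the matrices of (1), define $\rho\colon Z\to BG$ by
$$\Omega\rho\circ x_i=1+uE_i.$$

Suppose $P$ and $Q$ are connected suspensions, and let $a\in\widetilde R^0(P)$ and $b\in\widetilde R^0(Q)$. In $R^0(P\times Q)$, every product containing $a$ twice or $b$ twice vanishes, because the reduced diagonals of $P$ and $Q$ are null. The commutator of $1+a$ and $1+b$ is therefore
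$$(1+a)(1+b)(1-a)(1-b)=1+ab-ba.$$
Take $a=\lambda E_{i+1}$ and $b=uE_{i+2}$. Centrality of $\lambda$ and relation (1) give
$$\Omega\rho\circ\langle x_{i+1}\circ\iota,x_{i+2}\rangle=1+(\lambda\times u)E_i=\Omega\rho\circ x_i\circ v.$$
So $\rho$ kills every $r_i$, and it extends to a map $X\to BG$.

For each $m\ge0$, this extension sends the class of $x_1\circ v^m$ in $[\Sigma^{md}V,\Omega X]$ to $1+(\lambda^m\times u)E_1$. This is not $1$, because $u\neq0$, $\lambda$ is invertible, and $E_1$ has an entry equal to $1$. Therefore $x_1$ is nonzero in
$$v^{-1}\pi_1(X;V)=\operatorname*{colim}_m\,[\Sigma^{md+1}V,X].\qquad∎$$
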